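\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\1}{\mathbf 1}
\newcommand{\Sp}{\mathbf S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\per}{\mathrm{per}}
\newcommand{\dpp}{\,\frac{dp}{(2\pi)^d}}

\title{Spin-wave free-energy asymptotics for the quantum\\
Heisenberg ferromagnet by smoothing the exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

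\begin{abstract}
We give a short proof of Klippel's theorem \cite{KlippelLong} that free
magnons determine the leading low-temperature free energy of the
two-dimensional quantum Heisenberg ferromagnet with power-law exchange.
For the lower bound, the octopus inequality replaces the exchange by its
heat kernel, after which the magnon interaction is small in norm. For
the upper bound, we integrate Roepstorff's bound on the magnetization.
Both inequalities are proved in the text. One argument covers
fractional, marginal and quadratic dispersions, in every dimension and at
every fixed spin, with a power-saving error that is uniform in the field.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A ferromagnet close to its ground state is expected to behave like an
ideal Bose gas. The particles of this gas are the magnons, and their
dispersion can be read off from the exchange couplings
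\cite{Dyson1956}. In the spin system itself, magnons attract each other
along every bond, and a site of spin \(S\) has room for only \(2S\) of
them \cite{HolsteinPrimakoff1940}. At fixed \(S\), neither effect comes
with a small coupling constant.

For nearest-neighbour exchange, the spin-wave law for the free energy was
proved by Correggi, Giuliani and Seiringer in three dimensions
\cite{CGS2015} and by Napi\'orkowski and Seiringer in one dimension
\cite{NS2021}. In two dimensions the upper bound is in \cite{NS2021}, and
the lower bound is due to Klippel \cite{KlippelNN}. In
\cite{KlippelLong}, Klippel extended the law to two-dimensional exchange
with a power-law tail, whose magnon dispersions go back to Nakano and
Takahashi \cite{NakanoTakahashi1994}. The related problem of Bloch's law
for the magnetization is treated in \cite{OpenAI2026}, for finite-range
exchange in three dimensions and by methods that we do not use.

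The lower bounds in \cite{KlippelNN,KlippelLong} rest on a detailed
analysis of wave functions near configurations in which magnons collide.
We show that this analysis can be avoided. One first passes to a smaller
Heisenberg Hamiltonian that has almost the same thermal magnons and
uniformly tiny couplings. This supplies the missing small constant.

To state the result, fix \(S\in\{\frac12,1,\frac32,\ldots\}\) and attach
spin-\(S\) operators \(\Sp_x=(S_x^1,S_x^2,S_x^3)\) to the sites of
\(\Z^d\). By a \emph{kernel} we mean an even summable function from
\(\Z^d\) to \([0,\infty)\). Given a kernel \(J\) and a field \(h\geq0\),
the Hamiltonian on \(B_L=\{1,\ldots,L\}^d\) and the free energy per site
are
\begin{align}
 H_{L,J,h}&:=\sum_{\{x,y\}\subset B_L}J(x-y)\bigl(S^2-\Sp_x\cdot\Sp_y\bigr)
 +h\sum_{x\in B_L}(S-S_x^3),
 \label{eq:hamiltonian}\\
 f_J(\beta,S,h)&:=-\lim_{L\to\infty}\frac1{\beta L^d}
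 \log\Tr e^{-\beta H_{L,J,h}}.
 \label{eq:free-energy}
\end{align}
Sums over \(\{x,y\}\) run over unordered pairs of distinct sites. For
summable exchange the limit exists, and it is the same along every van
Hove sequence of domains \cite[Chapter~I]{Israel1979}. The dispersion and
the free energy of the ideal magnon gas are
\begin{equation}
 \varepsilon_J(p):=\sum_zJ(z)\bigl(1-\cos(p\cdot z)\bigr),\qquad
 f_J^{\rm sw}(\beta,S,h):=\frac1\beta\int
 \log\bigl(1-e^{-\beta S\varepsilon_J(p)-\beta h}\bigr)\dpp.
 \label{eq:spin-wave}
\end{equation}
All momentum integrals are over \([-\pi,\pi)^d\).

In the long-range case, fix \(0<\sigma\leq2\) and \(a>0\), and assume
\begin{equation}
 d=2,\qquad J(z)=(a+o(1))\,|z|^{-2-\sigma}\quad(|z|\to\infty).
 \label{eq:power-law}
\end{equation}

\begin{theorem}[Long-range spin-wave law]
\label{thm:main}
Under \eqref{eq:power-law}, there is \(\gamma=\gamma(\sigma)>0\) such
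that, at every fixed spin,
\begin{equation}
 \frac{f_J(\beta,S,0)}{f_J^{\rm sw}(\beta,S,0)}=1+O(\beta^{-\gamma})
 \qquad(\beta\to\infty).
\end{equation}
\end{theorem}

Convergence of this ratio to one is \cite[Theorem~1.1]{KlippelLong}. It
is proved there without a rate, for kernels that also have positive
nearest-neighbour couplings and a power-law remainder in
\eqref{eq:power-law}. We deduce Theorem~\ref{thm:main} from
Theorem~\ref{thm:general}, which holds in every dimension and uniformly
in the field. Theorem~\ref{thm:explicit} recovers the explicit weak-field
laws of \cite{KlippelLong}.

\subsection{Proof description}
\label{subsec:description}

Write \(t=\beta S\) and \(\nu=d/\sigma\). A thermal magnon has wavelength
about \(t^{1/\sigma}\), and the pressure \(-\beta f_J\) is about
\(t^{-\nu}\).

For the lower free-energy bound, let \(P_s\) be the time-\(s\) law of the
random walk with jump rates \(J\). The Hamiltonian with exchange \(J\)
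dominates the Hamiltonian with exchange \(P_s/s\), with no loss in the
constant (Lemma~\ref{lem:smoothing}). We take \(s\) smaller than \(t\) by
a small power of \(t\). The new dispersion
\((1-e^{-s\varepsilon_J})/s\) is then close to \(\varepsilon_J\) at
thermal momenta. On the other hand, the largest coupling, multiplied by
\(t\), has dropped from order \(t\) to \((t/s)P_s(0)\), which is only
slightly above \(t^{-\nu}\).

Next we cut the lattice into boxes slightly larger than the thermal
wavelength. Up to a global rotation, the relevant states of a box contain
at most \(K\) magnons, where \(K\) is a small power of \(t\). Their total
attraction is at most \(K^2\) times the largest coupling, wherever the
magnons sit, and this product tends to zero. The occupation constraint
only reduces hopping amplitudes, so dropping it increases the trace. This
leaves free bosons (Lemma~\ref{lem:bosons}). Because the couplings are
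small and spread out, Jensen's inequality also suffices to remove the
boundary of the box (Lemma~\ref{lem:boundary}).

The upper free-energy bound needs no trial state. The pressure is the
integral of the magnon density over the field. A Bogoliubov-type
inequality bounds this density below by the Bose distribution
(Lemma~\ref{lem:density}), and we integrate.

These steps replace the following parts of \cite{KlippelLong}: harmonic
extension and the collision estimate, resistance bounds on punctured
graphs, the Nash and exit-time estimates, and the energy and entropy
bounds for projected Gibbs states. The values of \(\sigma\) are
distinguished only when the dispersion and the Bose integral are
evaluated. The proof in \cite{KlippelLong} also quotes the moving-particle
lemma \cite{Chen2017} and the spectral-gap theorem of \cite{CLR2010}. Both
rest on the octopus inequality. We need only that inequality, and we
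prove it for spins in Lemma~\ref{lem:octopus}.

Several ingredients are known. The octopus inequality is due to Caputo,
Liggett and Richthammer \cite{CLR2010}, and our proof specializes their
argument and its algebraic form by Cesi \cite{Cesi2016}. The idea of
iterating it along the random walk is due to Alon and Kozma
\cite{AlonKozma2020}, who ran the walk to its mixing time and gave an
application to the Heisenberg ferromagnet. It was developed in
\cite{HermonSalez2021} and \cite[Section~2.3]{HKS2026}, and
Lemma~\ref{lem:smoothing} is the spin version of this comparison. The
localization and the particle cutoff follow
\cite{CGS2015,NS2021,KlippelLong}. The density bound goes back to
Roepstorff \cite{Roepstorff1977}. The main step that we have not found in
earlier work is to stop the walk just before the thermal time, so as to
weaken the interaction while keeping the dispersion. It plays the role
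that Dyson's softening of the potential \cite{Dyson1957} plays for the
dilute Bose gas.

\section{Model and further results}
\label{sec:model}

We state the general comparison and its explicit two-dimensional
consequences, and then fix the notation for the proofs.

For a kernel \(c\), let \((\Delta_c\phi)(x)=\sum_yc(x-y)(\phi(x)-\phi(y))\)
on \(\ell^2(\Z^d)\). This nonnegative operator has symbol
\(\varepsilon_c\), and its return probability is
\begin{equation}
 I_c(u):=e^{-u\Delta_c}(0,0)=\int e^{-u\varepsilon_c(p)}\dpp.
\end{equation}
We use the variables \(t=\beta S\) and \(b=\beta h\), and the two
pressures
\begin{equation}
 \Pi(t,b):=-\beta f_J(\beta,S,h),\qquad
 \Phi(t,b):=-\beta f_J^{\rm sw}(\beta,S,h)
 =\sum_{m\geq1}\frac{e^{-mb}}m\,I_J(mt).
 \label{eq:pressures}
\end{equation}
Let \(d\geq1\) and \(0<\sigma\leq2\), put \(\nu=d/\sigma\), and assume
\begin{equation}
 \operatorname{supp}J\text{ generates }\Z^d,\qquad
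 \varepsilon_J(p)=|p|^{\sigma+o(1)}\quad(p\to0).
 \label{eq:hypothesis}
\end{equation}

\begin{theorem}[Comparison with free magnons]
\label{thm:general}
Under \eqref{eq:hypothesis}, there is \(\gamma=\gamma(\nu)>0\) such that
\begin{equation}
 \sup_{b\geq0}|\Pi(t,b)-\Phi(t,b)|=O(t^{-\nu-\gamma})\qquad(t\to\infty).
\end{equation}
\end{theorem}

Now let \(d=2\). Under \eqref{eq:power-law}, define
\begin{equation}
 g(t):=\frac{\Gamma(1+2/\sigma)}{4\pi(\kappa_\sigma t)^{2/\sigma}}
 \quad(\sigma<2),\qquad
 g(t):=\frac1{\pi^2a\,t\log t}\quad(\sigma=2),
 \label{eq:long-range-scale}
\end{equation}
where \(\kappa_\sigma:=a\int_{\R^2}(1-\cos x_1)|x|^{-2-\sigma}\,dx\). We
also consider kernels for which
\begin{equation}
 \sum_zJ(z)|z|^2<\infty,\qquad
 q_J:=[\Z^2:\operatorname{span}_\Z(\operatorname{supp}J)]<\infty.
 \label{eq:second-moment}
\end{equation}
For these, set \(\sigma=2\), \(A_J:=\frac12\sum_zJ(z)zz^{\mathrm T}\) and
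\(g(t):=q_J/(4\pi t\sqrt{\det A_J})\). Write
\(\Li_r(x)=\sum_{m\geq1}x^m/m^r\).

\begin{theorem}[Explicit laws in a field]
\label{thm:explicit}
Under \eqref{eq:power-law} or \eqref{eq:second-moment},
\begin{equation}
 \lim_{\beta\to\infty}\ \sup_{h\geq0}
 \left|\frac{\beta f_J(\beta,S,h)}{g(\beta S)}
 +\Li_{1+2/\sigma}(e^{-\beta h})\right|=0.
\end{equation}
\end{theorem}

This contains Theorems~2.1 and~2.2 of \cite{KlippelLong}.

For the proofs, put \(S_x^\pm=S_x^1\pm iS_x^2\), \(n_x=S-S_x^3\) and
\(\cN=\sum_xn_x\). We work in the eigenbasis of the \(n_x\), where
\(S_x^+\) lowers \(n_x\) by one, with amplitude
\begin{equation}
 0\leq\langle n-1|S^+|n\rangle=\sqrt{n(2S+1-n)}\leq\sqrt{2Sn}.
 \label{eq:amplitude}
\end{equation}
Define the bond operators by \(X_{xx}=0\) and, for \(x\neq y\),
\begin{equation}
 X_{xy}:=S-\frac{\Sp_x\cdot\Sp_y}S
 =n_x+n_y-\frac{n_xn_y}S-\frac{S_x^-S_y^++S_y^-S_x^+}{2S}.
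 \label{eq:bond}
\end{equation}
They satisfy \(0\leq X_{xy}\leq2S+1\). For a symmetric matrix \(Q\) on a
finite set of sites, write \(H[Q]=\frac12\sum_{x,y}Q_{xy}X_{xy}\). A
kernel \(c\) gives a Hamiltonian \(H_L[c]\) on \(B_L\) through
\(Q_{xy}=c(x-y)\), and a Hamiltonian \(H_M^\per[c]\) on the torus
\((\Z/M\Z)^d\) through \(Q_{xy}=\sum_{z\equiv x-y}c(z)\). Thus
\(\beta H_{L,J,h}=H_L[tJ]+b\cN\).

By min--max, \(\Tr e^{-H}\) decreases when \(H\) increases. Since
\[
 \|H_M^\per[J]-H_M[J]\|
 \leq(2S+1)M^d\sum_zJ(z)\min\{1,|z|_1/M\}=o(M^d),
\]
the pressure can be computed on tori:
\begin{equation}
 \Pi(t,b)=\lim_{M\to\infty}\Pi_M(t,b),\qquad
 \Pi_M(t,b):=M^{-d}\log\Tr e^{-H_M^\per[tJ]-b\cN}.
 \label{eq:torus}
\end{equation}
Constants \(C\) and error terms may depend on \(S\) and \(J\). They never
depend on \(b\).

\section{From smoothed exchange to the pressure bound}
\label{sec:pressure}

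We prove the lower free-energy bound, which is the upper bound on \(\Pi\)
in Proposition~\ref{prop:pressure}. The first two subsections contain
finite-volume inequalities for general kernels. The assumption
\eqref{eq:hypothesis} enters in the third.

\subsection{Smoothing the exchange}

We begin with the octopus inequality \cite[Theorem~2.3]{CLR2010} for
spins. Let \(w\) be a real function on a finite set of sites. Assume that
\(\sum_xw_x=0\) and that \(w_x\geq0\) except at one site \(o\).

\begin{lemma}
\label{lem:octopus}
We have \(\sum_{x,y}w_xw_yX_{xy}\leq0\).
\end{lemma}

\begin{proof}
First let \(S=\frac12\), so that \(X_{xy}=1-\tau_{xy}\), where
\(\tau_{xy}\) transposes two spins. Put
\[
 T:=\sum_{\{x,y\}}w_xw_y\tau_{xy},\qquad
 q:=-\sum_{\{x,y\}}w_xw_y=\frac12\sum_xw_x^2.
\]
The claim is \(T\geq-q\), so it suffices to show \(T^2\leq q^2\). For a
set \(F\), write \(w_F=\prod_{x\in F}w_x\). If \(|F|=4\), let \(E_F\) be
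the average over the Klein four-group of \(F\) minus the average over the
alternating group of \(F\). As a difference of nested orthogonal
projections, \(E_F\) is an orthogonal projection. In \(12E_F\), the
identity and the three double transpositions have coefficient \(2\), and
the eight three-cycles have coefficient \(-1\). In the group algebra,
\begin{equation}
 T^2=q^2+12\sum_{|F|=4}w_FE_F.
 \label{eq:square}
\end{equation}
Indeed, a double transposition on \(F\) has coefficient \(2w_F\) on both
sides. A three-cycle on a triple \(U\) has coefficient
\(w_U\sum_{x\in U}w_x\) on the left and \(-w_U\sum_{x\notin U}w_x\) on
the right, and these are equal. The coefficients of the identity then
agree, because on each side all coefficients sum to \(q^2\).

On four spins, the identity has trace \(16\) and every other even
permutation has trace \(4\). So \(E_F\) has rank \((32+24-32)/12=2\). Its
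range is rotation invariant and carries integer spin, hence spin zero.
Now consider five spins. Each of the five projections \(E_F\) has rank
four, and its range lies in the ten-dimensional space of total spin
\(\frac12\). Their sum commutes with rotations and permutations, which
together act irreducibly on this space by Schur--Weyl duality. The sum
has trace \(20\), so it is twice the projection onto this space.
Therefore each of the five projections is at most the sum of the other
four.

Apply this to \(F\cup\{o\}\) for every four-set \(F\not\ni o\). Since
\(w_F\geq0\) for these sets,
\[
 \sum_{F\not\ni o}w_FE_F
 \leq\sum_{\substack{|U|=3\\U\not\ni o}}w_U
 \Bigl(\sum_{x\notin U\cup\{o\}}w_x\Bigr)E_{U\cup\{o\}}
 \leq-\sum_{F\ni o}w_FE_F,
\]
where we bounded the inner sum by \(-w_o\). With \eqref{eq:square}, this
gives \(T^2\leq q^2\).

For general \(S\), realize each spin on the symmetric subspace of \(2S\)
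spins one-half, and apply the result to one of these spins at each site.
The compression of such a spin to the symmetric subspace is
\(\Sp_x/(2S)\). Hence \(1-\tau_{xy}\) compresses to \(X_{xy}/(2S)\), and
the inequality is preserved.
\end{proof}

The heat kernel of \(J\) is the probability distribution
\begin{equation}
 P_u(z):=e^{-u\Delta_J}(0,z)=\int e^{-u\varepsilon_J(p)}\cos(p\cdot z)\dpp.
 \label{eq:heat-kernel}
\end{equation}
It is itself a kernel, with dispersion \(1-e^{-u\varepsilon_J}\). The next
lemma is the comparison of \cite{AlonKozma2020,HermonSalez2021,HKS2026}.

\begin{lemma}
\label{lem:smoothing}
For every \(u>0\) and every \(M\), we have
\(H_M^\per[P_u]\leq u\,H_M^\per[J]\).
\end{lemma}

\begin{proof}
Let \(Q\) be a symmetric stochastic matrix. Lemma~\ref{lem:octopus} with
\(w_x=Q_{ox}-\delta_{ox}\) reads
\[
 \sum_{x,y}Q_{ox}Q_{oy}X_{xy}\leq2\sum_xQ_{ox}X_{ox}.
\]
Summing over \(o\) gives \(H[Q^2]\leq2H[Q]\). The periodizations of the
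\(P_u\) form a semigroup of symmetric stochastic matrices. Hence
\(H_M^\per[P_u]\leq2^kH_M^\per[P_{u/2^k}]\) for every \(k\). As
\(k\to\infty\), the off-diagonal couplings on the right converge to \(u\)
times the jump rates, which are the periodized values of \(J\).
\end{proof}

\subsection{Comparison with free bosons in a box}
\label{subsec:box}

Fix a kernel \(c\) and positive integers \(\ell\mid L\), and divide
\(B_L\) into cubic cells of side \(\ell\). Set
\begin{equation}
 c_*:=\max_zc(z),\qquad
 \lambda:=\ell^d\min_{|z|_\infty\leq\ell}c(z),\qquad
 \mu:=L^d\min_{|z|_\infty\leq L}c(z).
\end{equation}
Throughout this subsection, assume
\begin{equation}
 \lambda\geq4\log(2\ell^d),\qquad\mu>0.
 \label{eq:box-hypothesis}
\end{equation}
The particle cutoff and the free-boundary Laplacian on \(\ell^2(B_L)\) are
\begin{equation}
 K:=\frac4\mu\Bigl(\frac L\ell\Bigr)^d\log(4S\ell^d+2),\qquad
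 (\Delta_{c,L}\phi)(x):=\sum_{y\in B_L}c(x-y)\bigl(\phi(x)-\phi(y)\bigr).
\end{equation}

\begin{lemma}
\label{lem:bosons}
For every \(b\geq0\),
\begin{equation}
 \log\Tr e^{-H_L[c]-b\cN}
 \leq\sum_{m\geq1}\frac{e^{-m(b+1/K)}}m\Tr e^{-m\Delta_{c,L}}
 +c_*K^2+1+\log(2SL^d+2).
 \label{eq:bosons}
\end{equation}
\end{lemma}

\begin{proof}
Write \(H=H_L[c]\). For \(\Lambda\subset B_L\), let \(\cD_\Lambda\) be
the spin deficit, which equals \(k\) on the states where \(\Lambda\) has
total spin \(S|\Lambda|-k\). Expanding the square of the total spin gives
\[
 \sum_{\{x,y\}\subset\Lambda}X_{xy}
 =\frac1{2S}\cD_\Lambda\bigl(2S|\Lambda|+1-\cD_\Lambda\bigr)
 \geq\frac{|\Lambda|}2\cD_\Lambda.
\]
Applying this to the whole box and to the cells, we obtain
\begin{equation}
 H\geq\frac\mu2\cD_{B_L},\qquad
 H\geq\frac\lambda2\sum_{\text{cells }\Lambda}\cD_\Lambda.
 \label{eq:deficit}
\end{equation}

A multiplet of deficit \(k\) on \(\Lambda\) has dimension at most
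\(2S|\Lambda|+1\). On it \(\cN\geq k\), and \(\cN=k\) on the
highest-weight vector. In particular, there are at most \(|\Lambda|^k\)
such multiplets. On a single cell, \eqref{eq:box-hypothesis} therefore
gives
\[
 \Tr e^{-\lambda\cD_\Lambda/4}
 \leq(2S\ell^d+1)\sum_{k\geq0}(\ell^de^{-\lambda/4})^k\leq4S\ell^d+2.
\]
Since \(H\) commutes with \(\cD_{B_L}\), the two bounds
\eqref{eq:deficit} and the choice of \(K\) imply
\[
 \Tr\1_{\{\cD_{B_L}>K\}}e^{-H}
 \leq e^{-\mu K/4}\Tr e^{-H/2}
 \leq e^{-\mu K/4}(4S\ell^d+2)^{(L/\ell)^d}=1.
\]
Decompose the remaining states into multiplets on which \(H\) is
constant, and represent each multiplet by its highest-weight vector. With
\(\Tr_k\) the trace over the sector \(\cN=k\), this yields
\begin{equation}
 \Tr e^{-H-b\cN}\leq1+(2SL^d+1)\sum_{0\leq k\leq K}e^{-bk}\Tr_ke^{-H}.
 \label{eq:cutoff}
\end{equation}

We compare each sector with the corresponding sector of the free Bose
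Hamiltonian
\[
 H^0:=\mathrm d\Gamma(\Delta_{c,L})
 =\sum_{\{x,y\}\subset B_L}c(x-y)
 \bigl(n_x+n_y-a_x^\dagger a_y-a_y^\dagger a_x\bigr).
\]
By \eqref{eq:bond}, the diagonal entries of \(H\) and \(H^0\) at the same
occupation numbers differ by
\(S^{-1}\sum_{\{x,y\}}c(x-y)n_xn_y\leq c_*k^2\). By \eqref{eq:amplitude},
the off-diagonal entries of \(-H\) lie between zero and those of
\(-H^0\). For large \(C\), the matrices \(C-H\) and \(C+c_*k^2-H^0\) thus
have nonnegative entries, and the first is entrywise bounded by a
principal submatrix of the second. Expanding both exponentials in power
series gives
\begin{equation}
 \Tr_ke^{-H}\leq e^{c_*k^2}\Tr_ke^{-H^0}.
 \label{eq:sector}
\end{equation}
Finally, \(e^{-bk}\leq e\cdot e^{-(b+1/K)k}\) for \(k\leq K\), and
\[
 \log\sum_{k\geq0}e^{-(b+1/K)k}\Tr_ke^{-H^0}
 =-\Tr\log\bigl(1-e^{-\Delta_{c,L}-b-1/K}\bigr)\geq0.
\]
This is the series in \eqref{eq:bosons}, so \eqref{eq:cutoff} and
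\eqref{eq:sector} prove the lemma.
\end{proof}

It remains to remove the boundary from the one-particle trace. The rate
of jumps out of the box and its average are
\begin{equation}
 W(x):=\sum_{y\notin B_L}c(x-y),\qquad
 v:=L^{-d}\sum_{x\in B_L}W(x)=L^{-d}\langle\1_{B_L},\Delta_c\1_{B_L}\rangle.
 \label{eq:exit-rate}
\end{equation}

\begin{lemma}
\label{lem:boundary}
For every \(r\geq1\),
\begin{equation}
 L^{-d}\Tr e^{-r\Delta_{c,L}}\leq I_c(r)+rv\,(c_*+e^{-\lambda}).
 \label{eq:boundary}
\end{equation}
\end{lemma}

\begin{proof}
The matrix \(G_r=e^{-r\Delta_{c,L}}\) is symmetric and stochastic. The
cell of \(x\) contributes at least \(\lambda\) to
\(\sum_{y\in B_L}c(x-y)\), so
\[
 \partial_rG_r(x,x)=\sum_{y\in B_L}c(x-y)\bigl(G_r(y,x)-G_r(x,x)\bigr)
 \leq c_*-\lambda G_r(x,x).
\]
Since \(\lambda\geq1\), we get \(G_r(x,x)\leq c_*+e^{-\lambda}\) for
\(r\geq1\).

Let \(\phi_j\) be an orthonormal eigenbasis of \(\Delta_{c,L}\), with
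eigenvalues \(\omega_j\), and extend it by zero to \(\Z^d\). Then
\(\langle\phi_j,\Delta_c\phi_j\rangle=\omega_j+\langle\phi_j,W\phi_j\rangle\).
Jensen's inequality and \(e^{-x}\geq1-x\) give
\[
 \langle\phi_j,e^{-r\Delta_c}\phi_j\rangle
 \geq e^{-r\omega_j}\bigl(1-r\langle\phi_j,W\phi_j\rangle\bigr).
\]
Summing over \(j\), we find
\(L^dI_c(r)\geq\Tr G_r-r\sum_{x\in B_L}W(x)G_r(x,x)\), which proves
\eqref{eq:boundary}.
\end{proof}

\subsection{Thermal scales and the pressure bound}

From here until the end of Section~\ref{sec:density}, assume
\eqref{eq:hypothesis}. We need the heat kernel only up to factors
\(u^{o(1)}\). Put \(\theta:=\min\{1,\nu/2\}\).

\begin{lemma}
\label{lem:scales}
As \(u\to\infty\), both \(I_J(u)\) and \(\Phi(u,0)\) equal
\(u^{-\nu+o(1)}\). There is a power of two \(\ell(u)=u^{1/\sigma+o(1)}\)
such that
\begin{equation}
 P_u(z)\leq I_J(u)\quad\text{for all }z,\qquad
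 P_u(z)\geq\tfrac12I_J(u)\quad\text{for }|z|_\infty\leq\ell(u).
 \label{eq:flat}
\end{equation}
Moreover, uniformly in \(b\geq0\) and \(0<\delta\leq\frac12\),
\begin{equation}
 \Phi((1-\delta)u,b)-\Phi(u,b+\delta)\leq\delta^\theta u^{-\nu+o(1)}.
 \label{eq:continuity}
\end{equation}
\end{lemma}

\begin{proof}
The dispersion is continuous, and it vanishes only at the origin because
the support of \(J\) generates \(\Z^d\). For each small \(\eta>0\), we
therefore have
\(C_\eta^{-1}|p|^{\sigma+\eta}\leq\varepsilon_J(p)\leq C_\eta|p|^{\sigma-\eta}\)
on all of \([-\pi,\pi)^d\). Rescaling \(p\) gives
\[
 I_J(u)=u^{-d/\sigma+o(1)},\qquad
 Y(u):=\int|p|^2e^{-u\varepsilon_J(p)}\dpp=u^{-(d+2)/\sigma+o(1)}.
\]
By \eqref{eq:heat-kernel},
\(0\leq I_J(u)-P_u(z)\leq\frac d2|z|_\infty^2Y(u)\). So \eqref{eq:flat}
holds if \(\ell(u)\) is the largest power of two with
\(d\,\ell(u)^2Y(u)\leq I_J(u)\).

Since \(\theta<\nu\), we have
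\(\sum_mm^{\theta-1}I_J(mu)=u^{-\nu+o(1)}\). This sum bounds
\(\Phi(u,0)\) above, and \(I_J(u)\) bounds it below. From
\(1-e^{-m\delta}\leq(m\delta)^\theta\) we also get
\(\Phi(u,b)-\Phi(u,b+\delta)\leq\delta^\theta u^{-\nu+o(1)}\). Finally,
\(x/(e^x-1)\leq e^{-x/2}\) implies
\(-u\,\partial_u\Phi(u,b)\leq I_J(u/2)\), and hence
\(\Phi((1-\delta)u,b)-\Phi(u,b)\leq2\delta I_J(u/4)\). Adding the two
increments proves \eqref{eq:continuity}.
\end{proof}

\begin{proposition}
\label{prop:pressure}
There is \(\gamma=\gamma(\nu)>0\) such that, for all large \(t\) and all
\(b\geq0\),
\[
 \Pi(t,b)\leq\Phi(t,b)+t^{-\nu-\gamma}.
\]
\end{proposition}

\begin{proof}
In this proof, \(\lesssim\) denotes an inequality up to a factor
\(t^{o(1)}\). Set
\[
 \alpha:=2\nu+5,\qquad \xi:=\frac{\nu}{(7+4\alpha)(1+\nu)},\qquad
 \delta:=t^{-\xi}.
\]
We choose one time below \(t\) and one above it, and define
\begin{equation}
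 s:=\delta^2t,\qquad u:=\delta^{-2\alpha}t,\qquad
 c:=(1-\delta)\frac tsP_s+\delta\frac tuP_u,\qquad
 \ell:=\ell(s),\qquad L:=\ell(u).
 \label{eq:choice}
\end{equation}
The first term of \(c\) carries the dispersion, and the second couples
all sites of a box. For large \(t\) we have \(\ell\mid L\), since both are
powers of two. Lemma~\ref{lem:smoothing} gives
\(H_M^\per[tJ]\geq H_M^\per[c]\). Take \(M\) divisible by \(L\), tile the
torus by translates of \(B_L\), and keep only the couplings \(c(x-y)\)
within each box. By \eqref{eq:torus},
\begin{equation}
 \Pi(t,b)\leq L^{-d}\log\Tr e^{-H_L[c]-b\cN}.
 \label{eq:localization}
\end{equation}

Lemma~\ref{lem:scales} bounds the parameters of
Subsection~\ref{subsec:box} as follows:
\begin{equation}
 \begin{gathered}
 c_*\lesssim\delta^{-2-2\nu}t^{-\nu},\qquad
 \lambda\gtrsim\delta^{-2},\qquad
 \mu\gtrsim\delta^{1+2\alpha},\\
 K\lesssim\mu^{-1}(u/s)^\nu\lesssim\delta^{-(2+2\alpha)(1+\nu)},\qquad
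 L^{-d}\lesssim\delta^{2\alpha\nu}t^{-\nu}.
 \end{gathered}
 \label{eq:parameters}
\end{equation}
In particular, \eqref{eq:box-hypothesis} holds for large \(t\). The
exponent \(\xi\) was chosen so that
\begin{equation}
 c_*K^2\lesssim\delta^{-(6+4\alpha)(1+\nu)}t^{-\nu}=\delta^{1+\nu}.
 \label{eq:weak}
\end{equation}

Next we estimate the dispersion of \(c\). The bounds
\((1-\delta)\min\{x,\delta\}\leq1-e^{-x}\leq\min\{x,1\}\) give
\begin{equation}
 (1-2\delta)\min\{t\varepsilon_J,\delta^{-1}\}
 \leq\varepsilon_c\leq\min\{t\varepsilon_J,\delta^{-2}\}
 \leq\delta^{-1}\sqrt{t\varepsilon_J}.
 \label{eq:new-dispersion}
\end{equation}
By Plancherel's theorem, the rate \(v\) in \eqref{eq:exit-rate} is the
mean of \(\varepsilon_c(p)\prod_iF_L(p_i)\). Here \(F_L\) is the Fej\'er
kernel, which has mean one and satisfies
\(F_L(x)\leq\min\{L,\pi^2/(Lx^2)\}\) on \([-\pi,\pi]\). For every
\(0<\eta<\sigma/2\), we have
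\(\sqrt{\varepsilon_J(p)}\leq C_\eta\sum_i|p_i|^\eta\) and, since
\(\eta<1\), also
\(\int_{-\pi}^\pi|x|^\eta F_L(x)\,dx\leq C_\eta L^{-\eta}\). Therefore
\[
 v\lesssim\delta^{-1}t^{1/2}L^{-\sigma/2}\lesssim\delta^{\alpha-1}.
\]
For \(1\leq r\leq\delta^{-1}\), the error in Lemma~\ref{lem:boundary}
thus satisfies
\[
 rv\,(c_*+e^{-\lambda})\lesssim\delta^{\alpha-4-2\nu}t^{-\nu}=\delta t^{-\nu},
\]
which explains the choice of \(\alpha\). The main term obeys
\(I_c(r)\leq I_J((1-2\delta)rt)+e^{-1/(2\delta)}\), by
\eqref{eq:new-dispersion}. For \(r>\delta^{-1}\), we bound the normalized
trace by its value at \(r=\delta^{-1}\), which is
\(\lesssim(\delta^\nu+\delta)t^{-\nu}\). Hence, uniformly in \(m\geq1\),
\begin{equation}
 L^{-d}\Tr e^{-m\Delta_{c,L}}
 \leq I_J((1-2\delta)mt)+\delta^\theta t^{-\nu+o(1)}.
 \label{eq:heat-trace}
\end{equation}

Insert \eqref{eq:heat-trace} into Lemma~\ref{lem:bosons}. Its error is
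multiplied by at most \(\sum_me^{-m/K}/m\leq\log(1+K)\lesssim1\). The
last three terms of \eqref{eq:bosons} are \(\lesssim1\) by
\eqref{eq:weak}, and \(L^{-d}\lesssim\delta^\theta t^{-\nu}\) by
\eqref{eq:parameters}. So \eqref{eq:localization} and
\eqref{eq:continuity} give
\[
 \Pi(t,b)\leq\Phi((1-2\delta)t,b)+\delta^\theta t^{-\nu+o(1)}
 \leq\Phi(t,b)+\delta^\theta t^{-\nu+o(1)}.
\]
This proves the proposition for every \(\gamma<\xi\theta\).
\end{proof}

\section{The density bound and the free energy}
\label{sec:density}

We prove the upper free-energy bound by integrating a lower bound on the
magnon density. Together with Proposition~\ref{prop:pressure}, it gives
Theorem~\ref{thm:general}.

For \(b>0\), let \(\langle\cdot\rangle\) be the Gibbs state of
\(H=H_M^\per[tJ]+b\cN\) at unit inverse temperature. The magnon density is
\(\rho=\langle n_x\rangle=-\partial_b\Pi_M(t,b)\). Sums over \(p\) run
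over the \(M^d\) momenta of the torus. Fix \(0<\delta<1\) and put
\(t'=t/(1-\delta)\). The following is a finite-volume form of
Roepstorff's bound \cite{Roepstorff1977}.

\begin{lemma}
\label{lem:density}
If \(\rho\leq\delta S\), then
\begin{equation}
 \rho\geq\frac{1-\delta}{M^d}\sum_p\frac1{e^{t'\varepsilon_J(p)+b}-1}.
 \label{eq:density}
\end{equation}
\end{lemma}

\begin{proof}
Fix \(p\), and put \(\phi_x=M^{-d/2}e^{ip\cdot x}\),
\(A=\sum_x\phi_xS_x^+\) and \(m=S-\rho\). Then
\(\langle[A,A^*]\rangle=2m\). In an eigenbasis of \(H\), with Gibbs
weights \(w_j\),
\begin{equation}
 \langle[A,[H,A^*]]\rangle
 =\sum_{j,k}|A_{jk}|^2(w_j-w_k)\log\frac{w_j}{w_k}
 \geq2m\log\Bigl(1+\frac{2m}{\langle A^*A\rangle}\Bigr).
 \label{eq:convexity}
\end{equation}
Here we applied Jensen's inequality to \((x,y)\mapsto(x-y)\log(x/y)\),
which is convex and homogeneous of degree one. We also used
\(\sum_{j,k}|A_{jk}|^2w_j=\langle AA^*\rangle\) and
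\(\sum_{j,k}|A_{jk}|^2w_k=\langle A^*A\rangle\).

For a single bond, the spin commutation relations give
\begin{align*}
 S[X_{xy},A^*]&=(\bar\phi_x-\bar\phi_y)(S_x^-S_y^3-S_x^3S_y^-),\\
 S[A,[X_{xy},A^*]]&=(\bar\phi_x-\bar\phi_y)
 \bigl(2(\phi_x-\phi_y)S_x^3S_y^3+\phi_xS_x^+S_y^--\phi_yS_x^-S_y^+\bigr).
\end{align*}
The matrix \(H\) is real, so
\(\langle S_x^+S_y^-\rangle=\langle S_x^-S_y^+\rangle
=\langle S_x^1S_y^1+S_x^2S_y^2\rangle\). Consequently,
\[
 \langle[A,[X_{xy},A^*]]\rangle
 =S^{-1}|\phi_x-\phi_y|^2\langle\Sp_x\cdot\Sp_y+S_x^3S_y^3\rangle
 \leq2S|\phi_x-\phi_y|^2.
\]
Summing over bonds and using \([\cN,A^*]=A^*\), we bound the left side of
\eqref{eq:convexity} by \(2St\varepsilon_J(p)+2mb\). Since
\(m\geq(1-\delta)S\), it follows that
\[
 \langle A^*A\rangle\geq\frac{2S(1-\delta)}{e^{t'\varepsilon_J(p)+b}-1}.
\]
The average of the left side over \(p\) is \(\langle S_x^-S_x^+\rangle\),
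which is at most \(2S\rho\) by \eqref{eq:amplitude}.
\end{proof}

\begin{proposition}
\label{prop:lower-pressure}
There is \(\gamma=\gamma(\nu)>0\) such that, for all large \(t\) and all
\(b\geq0\),
\[
 \Pi(t,b)\geq\Phi(t,b)-t^{-\nu-\gamma}.
\]
\end{proposition}

\begin{proof}
Take \(\delta=t^{-\nu/3}\). For \(b\geq\delta\) and \(x\geq0\), we have
\(e^{x+b}-1\geq\delta e^x\). The right side of \eqref{eq:density} is then
at most \(\delta^{-1}M^{-d}\sum_pe^{-t\varepsilon_J(p)}\). As
\(M\to\infty\), this tends to \(\delta^{-1}I_J(t)=\delta^2t^{o(1)}\),
which is less than \(\delta S\) for large \(t\). For such \(t\) and all
large \(M\), the bound \eqref{eq:density} therefore holds for every
\(b\geq\delta\), also when \(\rho>\delta S\).

Now let \(b\geq0\). The pressure \(\Pi_M\) decreases in the field, and it
is nonnegative because the polarized state has zero energy. Integrate
\eqref{eq:density} over fields from \(b+\delta\) to infinity, and let
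\(M\to\infty\). This gives
\[
 \Pi(t,b)\geq(1-\delta)\Phi(t',b+\delta)
 \geq\Phi(t,b)-\delta^\theta t^{-\nu+o(1)}.
\]
The last step uses \eqref{eq:continuity} at \(u=t'\) and
\(\Phi(t,b)\leq\Phi(t,0)=t^{-\nu+o(1)}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Combine Propositions~\ref{prop:pressure} and~\ref{prop:lower-pressure}.
\end{proof}

\section{Dispersion and the long-range asymptotics}
\label{sec:long-range}

It remains to check \eqref{eq:hypothesis} for power-law kernels and to
evaluate the Bose integral. These one-particle computations are standard,
see \cite{NakanoTakahashi1994,KlippelLong}. Throughout this section,
\(d=2\).

\begin{lemma}
\label{lem:dispersion}
Under \eqref{eq:power-law}, as \(p\to0\),
\[
 \varepsilon_J(p)\sim\kappa_\sigma|p|^\sigma\quad(\sigma<2),\qquad
 \varepsilon_J(p)\sim\frac{\pi a}2|p|^2\log\frac1{|p|}\quad(\sigma=2).
\]
In particular, \eqref{eq:hypothesis} holds.
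\end{lemma}

\begin{proof}
The support of \(J\) contains all distant sites, so it generates
\(\Z^2\). Also \(J(z)\leq C|z|^{-2-\sigma}\) for \(z\neq0\).

Let \(\sigma<2\), and substitute \(x=|p|z\) and \(\omega=p/|p|\) in the
sum for \(|p|^{-\sigma}\varepsilon_J(p)\). For fixed \(0<r<1\), the terms
with \(|x|<r\) or \(|x|>1/r\) contribute at most
\(C(r^{2-\sigma}+r^\sigma)\). Up to a factor \(1+o(1)\), the other terms
form a Riemann sum of mesh \(|p|\) for the integral of
\(a(1-\cos(\omega\cdot x))|x|^{-2-\sigma}\) over \(r\leq|x|\leq1/r\). The
sum converges uniformly in \(\omega\), and the integral does not depend
on \(\omega\). Letting \(r\to0\) gives the first claim.

Let \(\sigma=2\) and \(R=1/|p|\). The terms with \(|z|>R\) contribute
\(O(|p|^2)\). In the others, replacing \(1-\cos(p\cdot z)\) by
\(\frac12(p\cdot z)^2\) costs \(O(|p|^4R^2)=O(|p|^2)\). By the symmetries
of the lattice,
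\[
 \sum_{0<|z|\leq R}\frac{(p\cdot z)^2}{|z|^4}
 =\frac{|p|^2}2\sum_{0<|z|\leq R}\frac1{|z|^2}\sim\pi|p|^2\log R.
\]
The remainder in \eqref{eq:power-law} contributes \(o(|p|^2\log R)\), and
the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
In case \eqref{eq:second-moment}, we first reduce to \(q_J=1\), as in
\cite[Section~4]{KlippelLong}. Write the lattice generated by the support
as \(R\Z^2\), where \(R\) is an integer matrix with \(|\det R|=q_J\). Its
cosets do not interact, and each carries a copy of the model with kernel
\(J\circ R\). In each coset the boxes \(B_L\) become growing
parallelograms, which form a van Hove sequence. So \(f_J=f_{J\circ R}\).
The scale \(g\) is unchanged, because
\(\det A_{J\circ R}=q_J^{-2}\det A_J\). When \(q_J=1\), the matrix \(A_J\)
is positive definite, and
\(\varepsilon_J(p)\sim p^{\mathrm T}A_Jp\) by dominated convergence.

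Thus \eqref{eq:hypothesis} holds in every case. Since
\(g(t)=t^{-\nu+o(1)}\), Theorem~\ref{thm:general} allows us to replace
\(\Pi\) by \(\Phi\). Let \(N(E)\) be the area of
\(\{\varepsilon_J\leq E\}\) divided by \((2\pi)^2\). Fubini's theorem
gives
\begin{equation}
 \Phi(t,b)=\int_0^\infty\frac{N(x/t)}{e^{x+b}-1}\,dx.
 \label{eq:density-of-states}
\end{equation}
For small \(E\), the sublevel set is asymptotically a disc or an ellipse.
In the fractional, marginal and quadratic cases, respectively,
\[
 N(E)\sim\frac{(E/\kappa_\sigma)^\nu}{4\pi},\qquad
 N(E)\sim\frac E{\pi^2a\log(1/E)},\qquad
 N(E)\sim\frac E{4\pi\sqrt{\det A_J}}.
\]
In each case \(N(x/t)/g(t)\to x^\nu/\Gamma(1+\nu)\) as \(t\to\infty\).
For \(t\geq2\) this ratio is at most \(Cx^\nu(1+x)\). In the marginal
case, the bound follows from \(N(E)\leq CE/\log(2+1/E)\) and
\(\log t\leq\log(2+t/x)+x\). Since the Bose factor is largest at \(b=0\),
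dominated convergence in \eqref{eq:density-of-states} gives, uniformly in
\(b\geq0\),
\[
 \frac{\Phi(t,b)}{g(t)}\longrightarrow
 \frac1{\Gamma(1+\nu)}\int_0^\infty\frac{x^\nu}{e^{x+b}-1}\,dx
 =\Li_{1+\nu}(e^{-b}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:dispersion}, Theorem~\ref{thm:general} applies and gives
\(\Pi(t,0)=\Phi(t,0)+O(t^{-\nu-\gamma})\). By Lemma~\ref{lem:scales},
\(\Phi(t,0)=t^{-\nu+o(1)}\). The ratio of the two free energies is
therefore \(\Pi(t,0)/\Phi(t,0)=1+O(\beta^{-\gamma/2})\).
\end{proof}

\end{document}
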